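\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key-Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fbar}{\overline{\mathbb F}_2}
\newcommand{\HS}{{\mathcal{HS}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\lf}[1]{\lfloor\log_2 #1\rfloor}

\begin{document}

\title[Generic supersingular hyperelliptic curves]
{Automorphisms of generic supersingular hyperelliptic curves in
characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
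We determine the supersingular hyperelliptic curves of genus $10$ over
$\Fbar$, up to a family of dimension at most one. They are the curves
$y^2+y=u^{11}+b_3u^3+b_1u$, where $u=x^2+\alpha x$ and $\alpha\neq0$.

It follows that the supersingular hyperelliptic locus of genus $10$ has
dimension $3$ and has exactly one component of dimension greater than
one. The generic curve of this component has automorphism group
$(\Z/2\Z)^2$. This disproves the analogue of Oort's conjecture proposed
by Yamaguchi and Harashita.

We give a second counterexample in genus $12$.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Curves are smooth, projective and geometrically connected, and the
ground field is $\Fbar$ unless another is named. A curve is
\emph{supersingular} if all Newton slopes of its Jacobian equal $1/2$.
Such a curve has $2$-rank zero. A hyperelliptic curve of genus $g$ and
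$2$-rank zero has an equation
\[
X_f:\quad y^2+y=f(x)=\sum_{e\ \rm odd}c_ex^e,\qquad \deg f=d=2g+1.
\]
We call a polynomial with only odd exponents \emph{reduced}. Any
polynomial can be reduced without changing the curve, by replacing
$cx^{2e}$ with $c^{1/2}x^e$ and dropping the constant term. Let $\HS_g$
be the supersingular locus in the moduli space of hyperelliptic curves
of genus $g$.

\begin{theorem}\label{MT:1}
For $\alpha,b_3,b_1\in\Fbar$ with $\alpha\ne0$, the curve
\begin{equation}\label{E:ten}
y^2+y=u^{11}+b_3u^3+b_1u,\qquad u=x^2+\alpha x,
\end{equation}
is supersingular of genus $10$. The points of $\HS_{10}$ which are not
of this form lie in a subset of dimension at most $1$.
\end{theorem}

The proof is in Section~\ref{section3}. It uses no machine computation.

Oort conjectured that a generic supersingular principally polarized
abelian variety has automorphism group $\{\pm1\}$. This is now known,
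with exceptions for $p=2$ and $g=2,3$; see \cite{YH} for references.
Yamaguchi and Harashita asked the same question for hyperelliptic curves
in characteristic $2$. Among all curves of $2$-rank zero and genus
$g\geq3$ the generic one has no extra automorphisms, as follows from
\cite{Zhu}. For supersingular curves, they computed the automorphism
groups for $g\le9$ and found generic extra automorphisms only when $g$
is a power of $2$. They conjectured \cite[Conjecture~2]{YH} that
\emph{a generic supersingular hyperelliptic curve of genus $g$ in
characteristic $2$ has automorphism group $\{\pm1\}$ whenever $g$ is not
a power of $2$}. This fails in the first genus beyond their computation.

\begin{theorem}\label{MT:2}
We have $\dim\HS_{10}=3$. The curves \eqref{E:ten} are dense in the only
irreducible component of $\HS_{10}$ of dimension greater than $1$, and
each of them has automorphism group $(\Z/2\Z)^2$. In particular, the
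conjecture of Yamaguchi and Harashita is false.
\end{theorem}

Van der Geer and van der Vlugt \cite{GV1} proved that $X_f$ is
supersingular when all exponents of $f$ are of the form $2^i+1$, and
they built further examples from fibre products \cite{GV2}. Scholten and
Zhu proved that $\HS_g$ is empty for $g=2^n-1\geq3$ \cite{SZ1}, and
they treated all $g\leq9$ in \cite{SZ2}. By the latter paper, the
supersingular hyperelliptic curves of genus at most $8$ are exactly the
$X_f$ with $f$ one of
\begin{equation}\label{E:table}
\begin{gathered}
x^3,\qquad x^5+c_3x^3,\qquad x^9+c_5x^5+c_3x^3,\qquad
x^{11}+c_3x^3+c_1x,\\
x^{13}+c_3x^3+c_1x,\qquad x^{17}+c_9x^9+c_5x^5+c_3x^3,
\end{gathered}
\end{equation}
and each curve has finitely many such equations. Those of genus $9$ are
among the $X_f$ with $f=x^{19}+c^8x^9+c^3x$. We know of no earlier
determination of $\dim\HS_g$ for a genus $g\geq10$ in which this locus
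is nonempty. Theorems~\ref{MT:1} and~\ref{MT:2} do not depend on
\cite{SZ2}, but the next result does.

\begin{theorem}\label{MT:3}
The curves
\begin{equation}\label{E:twelve}
y^2+y=u^{13}+b_3u^3+b_1u,\qquad u=x^2+\alpha x,\quad\alpha\neq0,
\end{equation}
are dense in an irreducible component of $\HS_{12}$ of dimension $3$.
Each has $(\Z/2\Z)^2$ as a group of automorphisms.
\end{theorem}

Theorems~\ref{MT:2} and~\ref{MT:3} are proved in
Section~\ref{section4}. The families \eqref{E:ten} and \eqref{E:twelve}
are easily seen to be supersingular. The difficulty is to show that they
do not lie in larger supersingular families.

For this we expand Dwork's operator over paths and bound the terms by
binary digit sums. Such bounds are due to Moreno and Moreno \cite{MM}.
Scholten and Zhu \cite{SZ1} and Blache \cite{Blache} analysed the
extremal terms in order to find first slopes. In genus $10$ the extremal
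terms cancel on every supersingular curve, so we need two further
orders. We obtain them by eliminating all unknowns but one, which leaves
a single twisted Laurent series. Reading slopes from one such relation
is in the spirit of Oort's Cayley--Hamilton theorem \cite{Oort}.

\section{$2$-adic path analysis}\label{section2}

Let $f\in\F_q[x]$ be reduced of degree $d\leq23$, where $q=2^N$. Let $K$
be the fraction field of the Witt ring $W(\F_q)$. Write $\sigma$ for its
Frobenius, $v$ for its valuation with $v(2)=1$, and $\hat c$ for the
Teichm\"uller lift of $c$. Let $E(T)=1+T+\cdots\in\Z_2[[T]]$ be the
Artin--Hasse exponential, and let $\pi\in\Z_2$ be the root of
$\sum_iT^{2^i}/2^i$ with $v(\pi)=1$. Put
\[
\Theta(x)=\prod_eE(\pi\hat c_ex^e)=\sum_{n\geq0}\Theta_nx^n.
\]

Let $j$ and $i$ be positive integers. A \emph{step} from $j$ to $i$ is a
multiset of exponents occurring in $f$ whose sum is $2i-j$. Its
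\emph{cost} $\nu$ is its cardinality, so $\nu\equiv j\bmod2$. Its
\emph{weight} is the corresponding term of $\Theta_{2i-j}$, which has
valuation at least $\nu$. The empty step has weight $1$, and the step
$\{e\}$ has weight $\pi\hat c_e$.

A \emph{path} is a sequence of consecutive steps, and its cost is the
sum of their costs. If the steps have weights $w_1,\dots,w_L$, the path
has \emph{length} $L$ and weight $w_1\sigma w_2\sigma\cdots w_L\sigma$.
This product is taken in the twisted ring in which
$\sigma a=a^\sigma\sigma$. There are finitely many paths with given
endpoints and length. For $i\in\{1,3\}$ let $H_{ji}\in K[[\sigma]]$ be
the sum of the weights of all paths of positive length from $j$ to $i$
with no intermediate vertex in $\{1,3\}$. Let $H$ be the $2\times2$
matrix $(H_{ji})_{j,i\in\{1,3\}}$.

\begin{lemma}\label{L:length}
A path of length $L$ and cost $\nu$ contributing to $H_{ji}$ satisfies
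\[
L+\lf{i}\leq2\nu+\max(2,\lf{j}).
\]
\end{lemma}

\begin{proof}
A step of cost $\nu$ from $j$ to $i$ has $1+\lf i\leq\lf{(j+23\nu)}$.
If $j\geq4$, the right side is at most $\lf j+2\nu$, because
$1+23\nu/8\leq4^\nu$. The same bound holds for $j=2$, where $\nu$ is
even and $2+23\nu<4^{\nu+1}$. For $j=1,3$ the right side is at most
$2+2\nu$, since $j+23\nu<8\cdot4^\nu$. Add these inequalities along the
path.
\end{proof}

For $0<\lambda<1/2$ let $\cA_\lambda$ be the ring of twisted Laurent
series $\sum_{n\in\Z}a_n\sigma^n$ over $K$ with
$v(a_n)-\lambda n\to\infty$ as $|n|\to\infty$. It is complete for the
valuation $v_\lambda=\min_n(v(a_n)-\lambda n)$. We call a term
\emph{dominant} if it attains this minimum. The least and the greatest
dominant indices are both additive under multiplication. Together with
the geometric series, this shows that an element is a unit if and only
if it has exactly one dominant term. By Lemma~\ref{L:length}, each
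$H_{ji}$ lies in every $\cA_\lambda$.

\begin{keylemma}\label{keylemma}
Suppose that $X_f$ is supersingular, and let $0<\lambda<1/2$.
\begin{enumerate}
\item[i)] The formal inverse $\sum_{n\geq0}H^n$ of $1-H$ has entries in
$\cA_\lambda$.
\item[ii)] If $c_{13}\neq0$, then $H_{31}$ is a unit of $\cA_\lambda$,
and the only dominant term of
\[
\rho=(1-H_{11})H_{31}^{-1}(1-H_{33})-H_{13}
\]
is its term in $\sigma^{-4}$, which has a coefficient of valuation $-1$.
\end{enumerate}
\end{keylemma}

\begin{proof}
i) Consider the Banach space of series $\sum_{j\geq1}g_jx^j$ over $K$
with $v(g_j)-j/d\to\infty$, and the operator
\[
\Phi\Big(\sum_jg_jx^j\Big)
=\sum_i\Big(\sum_j\Theta_{2i-j}g_j\Big)^{\sigma^{-1}}x^i.
\]
Since $v(\Theta_n)\geq n/d$, the operator $\Phi$ is bounded, and
$\Phi^N$ is linear and completely continuous. Let $P(T)$ be the
numerator of the zeta function of $X_f$. Dwork's trace formula
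\cite{Dwork,Bombieri} gives
\[
\sum_{x\in\F_{q^r}}(-1)^{{\rm Tr}f(x)}
=q^r+(q^r-1)\,{\rm Tr}\,\Phi^{Nr},
\]
and hence
\[
\det(1-T\Phi^N)=\prod_{n\geq0}P(q^nT)(1-q^{n+1}T).
\]
All reciprocal roots of this determinant have valuation at least $N/2$.
The Fredholm resolvent $\det(1-T\Phi^N)(1-T\Phi^N)^{-1}$ is entire
\cite{Serre}. Therefore $\|\Phi^n\|=O(2^{-\mu n})$ for every $\mu<1/2$.

Up to a power of Frobenius, a matrix entry of $\Phi^n$ is the
coefficient of $\sigma^n$ in the sum of the weights of all paths from
$j$ to $i$. For $j,i\in\{1,3\}$ that sum is the $(j,i)$ entry of
$\sum H^n$, as one sees by cutting each path at its visits to $\{1,3\}$.
Taking $\lambda<\mu<1/2$ proves i).

ii) The paths of cost $1$ in $H_{31}$ come from $e=1,5,13$ and have
lengths $2,3,4$. A path of cost $\nu\geq2$ has
\[
v_\lambda\geq\nu-\lambda(2\nu+2)>1-4\lambda.
\]
So $\pi\hat c_{13}\sigma^4$ dominates $H_{31}$ for every $\lambda$. Thus
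$H_{31}^{-1}$ and $\rho$ are Laurent series independent of $\lambda$. By
i) and Gaussian elimination, $\rho$ is a unit of every $\cA_\lambda$.
Its dominant index is therefore locally constant in $\lambda$, hence
constant.

For $\lambda<1/4$ all entries of $H$ have positive valuation, by
Lemma~\ref{L:length}. In that range the dominant term of $\rho$ is that
of $H_{31}^{-1}$.
\end{proof}

We shall also use a special case of \cite[Theorem~1.1]{SZ1}: if $X_f$
has genus $10$ or $11$ and $c_{15}\neq0$, then its first slope is $1/4$.
So $c_{15}=0$ for supersingular curves of these genera.

\begin{lemma}\label{L:eleven}
If $d=23$ and $X_f$ is supersingular, then $c_{13}=0$.
\end{lemma}

\begin{proof}
Suppose that $c_{13}\neq0$, and take $\lambda=2/7$. As $c_{15}=0$, a
path of cost $1$ in $H_{11}$ has length at most $3$. By
Lemma~\ref{L:length}, both $H_{11}$ and $H_{33}$ have positive
valuation, and $H_{13}$ is dominated by $\pi\hat c_{23}\sigma^3$. Hence
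$H_{13}$ and $H_{31}^{-1}$ both have valuation $1/7$. So $\rho$ has
dominant terms in both $\sigma^3$ and $\sigma^{-4}$, contrary to the
Key-Lemma.
\end{proof}

Let $\wt(n)$ be the sum of the binary digits of $n$. The \emph{excess}
of a step of cost $\nu$ from $j$ to $i$ is
\[
\varepsilon=3\nu-1+\wt(j-1)-\wt(i-1).
\]

\begin{lemma}\label{L:digits}
Let $d=21$ and $c_{15}=0$. Every step has $\varepsilon\geq0$. A step
from $j\leq21$ of cost $\nu\geq2$ has $\varepsilon\geq3$, except for the
steps of cost $2$ from $2$ to $16$, which have $\varepsilon=2$.
\end{lemma}

\begin{proof}
Put $n=2i-j$. Since $2i-1=(j-1)+n$ and $\wt(2i-1)=\wt(i-1)+1$, we have
\[
\varepsilon=3\nu-\wt(n)+(\text{number of carries in the sum }(j-1)+n).
\]
Every exponent of $f$ has digit sum at most $3$, so $\wt(n)\leq3\nu$.
For $\nu\geq3$ we have $\wt(n)\leq\log_2(21\nu+1)\leq3\nu-3$.

For $\nu=2$ the number $n$ is even and at most $42$. Hence
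$\wt(n)\leq3$ unless $n=30$. In that case $j$ is even, and for
$j\leq21$ there is no carry only when $j=2$.
\end{proof}

\section{Proof of Theorem~\ref{MT:1}}\label{section3}

\begin{proposition}\label{P:family}
The curves \eqref{E:ten} and \eqref{E:twelve} are supersingular, of
genus $10$ and $12$ respectively. Each has $(\Z/2\Z)^2$ as a group of
automorphisms.
\end{proposition}

\begin{proof}
Write the right side as $F(u)$, of degree $e$. The reduction of
$F(x^2+\alpha x)$ has degree $2e-1$, which gives the genus. The maps
$x\mapsto x+\alpha$ and $y\mapsto y+1$ generate a group $(\Z/2\Z)^2$
whose quotient is the $u$-line. The three intermediate curves are
$X_F$, $X_{F+u/\alpha^2}$ and the $x$-line. So the Jacobian is isogenous
to the product of those of the first two, and both of these have the
form $y^2+y=u^e+b_3u^3+b_1'u$.

For $e=11$, the substitution $u=z^3$ gives a cover with exponents
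$33,9,3$, which is supersingular by \cite{GV1}. For $e=13$, see
\eqref{E:table}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:1}]
Let $X_f$ be supersingular of genus $10$. Scale $x$ so that $c_{21}=1$.
A translation by $\xi$ adds $\xi^4+c_{19}\xi^2$ to $c_{17}$, so we can
also arrange $c_{17}=0$. We call such an equation \emph{normalized}.
Since $c_{15}=0$, it reads
\[
f=x^{21}+tx^{19}+sx^{13}+rx^{11}+cx^9+hx^7+bx^5+ax^3+c_1x.
\]

\smallskip\noindent\emph{The ring of coefficients.}
Let $\cO$ be the subring $\{v_{1/3}\geq0\}$ of $\cA_{1/3}$. Put
\[
Z=\pi\sigma^3,\qquad\delta=\sigma^{-1},\qquad U=Z\delta,\qquad
V=Z\delta^2.
\]
Then $Z$ is a unit of $\cO$ and $2\in\delta^3\cO$. The ring
$\cO/\delta^3\cO$ has the $\F_q$-basis $Z^n\delta^k$ with $n\in\Z$ and
$0\leq k\leq2$. For $z\in\F_q$ we have
\[
Zz=z^8Z,\qquad Uz=z^4U,\qquad Vz=z^2V.
\]
Coefficients will always be written on the left.

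Multiply the weight of a path from $j$ to $i$ by $\sigma^{2-\wt(j-1)}$
on the left and by $\sigma^{\wt(i-1)-2}$ on the right. The result lies
in $\delta^k\cO$, where $k$ is the total excess of the path. After this
rescaling, $1-H$ is invertible over $\cO$, by Lemma~\ref{L:digits} and
part i) of the Key-Lemma. Modulo $\delta$ its second row is
$(s^2Z,\,1+Z)$. Since $1+Z$ has no right inverse in the twisted ring
$\F_q[Z^{\pm1}]$, we get $s\neq0$.

Put $R=\sigma^2\rho\,\pi\sigma^2=\sum_La_L\sigma^L$. By part ii) of the
Key-Lemma, $a_0$ is a unit and $v(a_L)\geq L/2$ for $L>0$. Taking
$L=3n-k$ gives
\begin{equation}\label{E:vanish}
\text{the coefficient of $Z^n\delta^k$ in $R$ is zero if }n>k
\quad(k=0,1,2).
\end{equation}

\smallskip\noindent\emph{The linear system.}
Define elements $y_j$ by
\begin{gather*}
y_3=\pi\sigma^2,\qquad y_1=H_{31}^{-1}(1-H_{33})y_3,\\
y_j=H_{j1}y_1+H_{j3}y_3\quad(j\neq1,3).
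\end{gather*}
The equation $y_j=\sum_i\Theta_{2i-j}\,\sigma y_i$ holds for every
$j\neq1$. For $j=1$ the two sides differ by $\rho y_3$. Put
$\beta_j=\sigma^{2-\wt(j-1)}y_j\in\cO$. Then $\beta_3=Z$, and the
rescaled defect at $j=1$ is $R$.

We now reduce modulo $\delta^3$. By Lemma~\ref{L:digits}, only steps of
cost $0$ or $1$ and the steps from $2$ to $16$ contribute, and these
never leave $\{1,\dots,21\}$. Write $B=\beta_2$. The even vertices give
$\beta_{2j}\equiv\beta_j$ for $2\leq j\leq10$, and
\[
\beta_1\equiv(1+\kappa Z^2\delta^2)B,\qquad\kappa=(c+rt)^2.
\]

Every step out of $7$ has positive excess. We may therefore redefine
$\beta_7=\sigma y_7$, and this still lies in $\cO$. Every step out of
$15$ has excess at least $2$, because $c_{17}=0$. The vertex $15$ is
entered only from $9$, which is reached with excess at least $2$, or
from $11$ by a step of excess $1$. It can therefore be ignored. Larger
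odd vertices are reached only through $15$ or with excess at least $3$.

For each remaining odd vertex $j$ and each exponent $e$, write
$j+e=2^ki$ with $i$ odd. Collecting the resulting terms gives, modulo
$\delta^3$,
\begin{equation}\label{E:system}
\begin{aligned}
R&=B+h^4ZB+r^4Z\beta_3+t^4Z\beta_5+Z\beta_{11}+T_1,\\
\beta_3&=s^2ZB+Z\beta_3+T_3,\\
\beta_5&=r^2ZB+t^2Z\beta_3+T_5,\\
\beta_{11}&=ZB+T_{11},
\end{aligned}
\end{equation}
where
\begin{align*}
T_1&=a^4UB+b^4U\beta_3+c^4U\beta_5+s^4U\beta_7
      +c_1^4VB+\kappa Z^2\delta^2B,\\
T_3&=b^2UB+c^2U\beta_3+t^2U\beta_{11}
      +c_1^2VB+a^2V\beta_3+h^2V\beta_5+r^2V\beta_7,\\
T_5&=a^2UB+h^2U\beta_3+U\beta_{13}
      +c_1^2V\beta_3+b^2V\beta_5+c^2V\beta_7+s^2V\beta_9,\\
T_{11}&=bUB+sU\beta_3+c_1V\beta_3+cV\beta_5+rV\beta_{11}.
\end{align*}
The other unknowns are needed to lower precision. We have
$\beta_9\equiv h^2ZB$ modulo $\delta$. Modulo $\delta^2$ we have
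$\beta_7\equiv c^2ZB+T_7$ and $\beta_{13}\equiv tZB+T_{13}$, where
\begin{align*}
T_7&=c_1^2UB+b^2U\beta_3+s^2U\beta_5+t^2U\beta_{13}+U\beta_7,\\
T_{13}&=aUB+rU\beta_3.
\end{align*}

\smallskip\noindent\emph{Order zero.}
Put
\[
\gamma=s^{-1/8},\quad G=\gamma^{16},\quad\Gamma=\gamma^{64},\quad
m=r^2G+t^2,\quad D=Z+Z^2.
\]
Modulo $\delta$ the system gives
\begin{gather*}
B=\gamma^2(1+Z),\qquad\beta_5=r^2GZ+mZ^2,\qquad\beta_{11}=GD,\\
\beta_7=c^2GD,\qquad\beta_9=h^2GD,\qquad\beta_{13}=tGD,
\end{gather*}
and
\[
R=\gamma^2+(\gamma^2+h^4G)Z+(h^4G+r^4+t^4r^{16}G^8+G^8)Z^2
+(t^4m^8+G^8)Z^3.
\]
By \eqref{E:vanish},
\begin{equation}\label{E:zero}
h^2=\gamma^{-7},\qquad r^2=\gamma+t^{10},\qquad tm^2=G^2.
\end{equation}
In particular $t\neq0$. Write $t=\alpha^2$ and $\gamma=\zeta/\alpha$.
Then $\alpha$ and $\zeta$ determine $t,s,r,h$, and $m=G/\alpha$.
Eliminating $r$ gives
\begin{equation}\label{E:branches}
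(\zeta+1)\big(\alpha^{21}(\zeta+1)^{15}+\zeta^{16}\big)=0.
\end{equation}

\smallskip\noindent\emph{Order one.}
Put $\Lambda=\gamma^2Z^{-1}+\gamma^2+t^{20}Z$. Multiply the four
equations \eqref{E:system} on the left by $1$, $\Lambda$, $t^4Z$ and
$Z$, and add them. By \eqref{E:zero} the displayed terms in $B$,
$\beta_5$ and $\beta_{11}$ cancel, and those in $\beta_3$ add up to
$\gamma^2Z^{-1}\beta_3$. Thus
\begin{equation}\label{E:R}
R\equiv\gamma^2+T_1+\Lambda T_3+t^4ZT_5+ZT_{11}\pmod{\delta^3}.
\end{equation}
Write $T_j\equiv P_j\delta+Q_j\delta^2$ and
$R\equiv\gamma^2+R_1\delta+R_2\delta^2$, with coefficients in
$\F_q[Z^{\pm1}]$. The solution at order zero gives
\begin{align*}
P_1&=\gamma^8a^4D+b^4Z^2+c^4(r^8\Gamma Z^2+m^4Z^3)+\gamma^{32}c^8ZD,\\
P_3&=\gamma^8b^2D+c^2Z^2+t^2\Gamma ZD,\\
P_5&=\gamma^8a^2D+h^2Z^2+t^4\Gamma ZD,\\
P_7&=\gamma^8c_1^2D+b^2Z^2+s^2(r^8\Gamma Z^2+m^4Z^3)+(t^6+c^8)\Gamma ZD,\\
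P_{11}&=\gamma^8bD+sZ^2,\qquad P_{13}=\gamma^8aD+rZ^2.
\end{align*}

Let $[P]_n$ denote the coefficient of $Z^n$ in $P$. We write $\approx$
for equality up to terms that depend only on $\alpha$ and $\zeta$. From
\eqref{E:R},
\begin{align*}
[R_1]_3&\approx t^4\Gamma a^{16}+\Gamma b^8+t^{20}\Gamma b^{16}
 +m^4c^4+\gamma^{32}c^8+t^{20}c^{16},\\
[R_1]_2+[R_1]_3&\approx A_1:=\gamma^8a^4+b^4+\gamma^{10}b^2
 +\gamma^2c^2+t^8c^4+t^{20}c^{16}.
\end{align*}
Since $t\gamma^2=\zeta^2$, adding $t^4\gamma^{32}A_1^4$ to the first
expression gives
\begin{multline*}
A_2:=(1+\zeta)^{32}(t^4\gamma^{32}b^{16}+t^{20}c^{16})
 +(1+\zeta)^8(\Gamma b^8+\gamma^{32}c^8)\\
 +m^4c^4+t^{84}\gamma^{32}c^{64}.
\end{multline*}
By \eqref{E:vanish}, we have $A_1\approx0$ and $A_2\approx0$.

\smallskip\noindent\emph{Order two.}
By the linear system, the coefficients of $\delta$ in $B$, $\beta_5$,
$\beta_7$, $\beta_{11}$ and $\beta_{13}$ are respectively
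\[
\gamma^2Z^{-1}P_3,\quad r^2GP_3+P_5,\quad c^2GP_3+P_7,\quad
GP_3+P_{11},\quad tGP_3+P_{13}.
\]
Substitute these in the $T_j$, and put $\eta=\gamma^8b^2+c^2$. The
polynomials $Q_1,Q_3,Q_5,Q_{11}$ have degree at most $4$. We find
$[Q_3]_4\approx0$ and
\begin{align*}
[Q_1]_4&\approx t^8\Gamma^4m^4c^4+s^4\Gamma^4(t^8\Gamma c^8+c^{32}),\\
[Q_3]_3&\approx t\gamma^{40}b^2+t^2(G\eta+\gamma^8b)^4+r^2G^2c^4,\\
[Q_5]_3&\approx t\gamma^{40}a^2+(tG\eta+\gamma^8a)^4+m^2b^2+G^2c^6,\\
[Q_{11}]_3&\approx t\gamma^{40}b+m^2c.
\end{align*}
By \eqref{E:R},
\[
[R_2]_4\approx[Q_1]_4+\big(\alpha(t^2[Q_3]_3+[Q_5]_3)+[Q_{11}]_3\big)^8.
\]
The terms in $\eta$ cancel. So \eqref{E:vanish} gives $A_3\approx0$,
where
\begin{multline*}
A_3:=t^8\Gamma^4m^4c^4+s^4\Gamma^4(t^8\Gamma c^8+c^{32})
 +(t\gamma^{40}b+m^2c)^8\\
 +\alpha^8\big(t\gamma^{40}(a+tb)^2+\gamma^{32}(a+tb)^4+m^2b^2
 +t^2r^2G^2c^4+G^2c^6\big)^8.
\end{multline*}
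Note that $A_1$ and $A_2$ are additive polynomials in $(a,b,c)$, while
$A_3$ is an additive polynomial plus $\alpha^8G^{16}c^{48}$.

Finally we need the terms of $[R_2]_3$ which involve $c_1$. The four
summands $T_1$, $\Lambda T_3$, $t^4ZT_5$ and $ZT_{11}$ contribute
$c_1^8$ (through $P_7$), $t^{20}\gamma^{32}c_1^{16}$, $t^4c_1^{16}$ and
$c_1^8$. Hence
\begin{equation}\label{E:c1}
0=[R_2]_3=t^4(1+\zeta)^{32}c_1^{16}+(\text{terms not involving }c_1).
\end{equation}

\smallskip\noindent\emph{The case $\zeta\neq1$.}
Fix $\alpha$ and $\zeta$. For each $c$, the values of $A_2$ and $A_1$
leave finitely many $b$ and $a$. Thus $A_1=A_2=0$ defines a subgroup of
${\mathbb G}_a^3$ of dimension $1$. Its reduced identity component is
isomorphic to ${\mathbb G}_a$. It is therefore parametrized by additive
polynomials $a(z),b(z),c(z)$, and $c(z)\neq0$.

The solutions of $A_1\approx A_2\approx0$ lie in finitely many cosets of
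this component. On each coset, $A_3$ is the sum of a constant, an
additive polynomial in $z$, and $\alpha^8G^{16}c(z)^{48}$. The degree of
$c(z)^{48}$ is not a power of $2$, so $A_3$ is not constant on the
coset. Hence only finitely many $(a,b,c)$ occur, and \eqref{E:c1} then
determines $c_1$. By \eqref{E:branches}, the point $(\alpha,\zeta)$ lies
on a curve. So the normalized equations with $\zeta\neq1$ form a set of
dimension at most $1$.

\smallskip\noindent\emph{The case $\zeta=1$.}
Now
\[
t=\alpha^2,\quad\gamma=\alpha^{-1},\quad s=\alpha^8,\quad
r^2=\alpha^{-1}+\alpha^{20},\quad m=\alpha^{-17}.
\]
The reduction of $\alpha^{-1}(x^2+\alpha x)^{11}$ is
\[
f_\alpha=x^{21}+\alpha^2x^{19}+\alpha^8x^{13}
+(\alpha^{10}+\alpha^{-1/2})x^{11}+\alpha^{7/2}x^7
+\alpha^{1/4}x^5+\alpha^{9/4}x^3.
\]
It is normalized, has the same $\alpha$ and $\zeta$ as $f$, and has no
term in $x^9$. It is supersingular by Proposition~\ref{P:family}. Write
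\[
f+f_\alpha=cx^9+b'x^5+a'x^3+c_1x.
\]
Subtracting the relations for $f_\alpha$ from those for $f$, we see that
$A_1,A_2,A_3$ all vanish at $(a',b',c)$. Put
$\omega=(a'+\alpha^2b')^2+b'/\alpha$. The first two equations become
\begin{equation}\label{E:omega}
\omega=\alpha^3c+\alpha^{12}c^2+\alpha^{24}c^8,\qquad
c^{16}=\alpha^{-51}c.
\end{equation}
The third becomes
\[
\alpha^{-308}c^4+\alpha^{-224}c^{32}
+\alpha^8\big(\alpha^{-38}\omega+\alpha^{-32}\omega^2
+(\alpha^{-29}+\alpha^{-8})c^4+\alpha^{-32}c^6\big)^8=0.
\]
By \eqref{E:omega}, the expression in the large parentheses equals
\[
\alpha^{-29}c^4+\alpha^{-32}c^6+\alpha^{-14}c^8,
\]
and $\alpha^{-104}c^{64}=\alpha^{-308}c^4$. So the third equation reduces
to $\alpha^{-248}c^{48}=0$. Therefore $c=0$ and $\omega=0$.

Put $b_3=b'/\alpha$. Then $b'=\alpha b_3$ and
$a'=\alpha^3b_3+b_3^{1/2}$. These are the coefficients of $x^5$ and
$x^3$ in the reduction of $b_3(x^2+\alpha x)^3$. Moreover
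$b_1(x^2+\alpha x)$ reduces to $(b_1^{1/2}+\alpha b_1)x$, which is an
arbitrary multiple of $x$. Hence $f$ is the reduction of
\begin{equation}\label{E:normal}
\alpha^{-1}u^{11}+b_3u^3+b_1u,\qquad u=x^2+\alpha x.
\end{equation}
After scaling $x$, this is of the form \eqref{E:ten}.
\end{proof}

\section{Components of the supersingular locus}\label{section4}

For $g\geq2$, two curves $X_f$ are isomorphic exactly when the
polynomials differ by a substitution $x\mapsto\mu x+\xi$ followed by
reduction. An automorphism is determined by its substitution up to the
hyperelliptic involution; see \cite[Section~2]{YH}.

\begin{proof}[Proof of Theorem~\ref{MT:2}]
By scaling, every curve \eqref{E:ten} has an equation \eqref{E:normal},
whose reduction $f$ is normalized. These polynomials form an irreducible
family of dimension $3$, since $c_{19}=\alpha^2$ is any nonzero element
and $c_5,c_1$ are arbitrary. A curve has only finitely many normalized
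equations. Theorem~\ref{MT:1} now gives the assertions on dimension and
components.

Suppose that $x\mapsto\mu x+\xi$ preserves $f$ up to reduction. The
coefficients of $x^{21}$ and $x^{19}$ give $\mu^{21}=\mu^{19}=1$, so
$\mu=1$. The coefficient of $x^{17}$ gives $\xi^4+\alpha^2\xi^2=0$, so
$\xi$ is $0$ or $\alpha$. Thus $\Aut(X_f)$ has order at most $4$, and it
is the group of Proposition~\ref{P:family}.
\end{proof}

For odd $d$, let $S_d$ be the set of reduced polynomials $f$ of degree
at most $d$ such that $X_f$ is supersingular or $\deg f\leq1$. The group
of substitutions is connected of dimension $2$, and it has finite
stabilizers in genus $g\geq2$. So the components of $\HS_g$ correspond
to those of $S_{2g+1}\setminus S_{2g-1}$, and the latter have dimension
larger by $2$. Reduction extracts square roots, but this does not affect
the Zariski topology.

\begin{lemma}\label{L:closed}
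The set $S_d$ is closed in the affine space of reduced polynomials of
degree at most $d$.
\end{lemma}

\begin{proof}
Supersingularity is a closed condition in each fixed degree, so $S_d$ is
constructible. It remains to prove stability under specialization. Let
$f$ have coefficients in a discrete valuation ring of characteristic
$2$, with supersingular generic fibre. Suppose that its specialization
$f_0$ has degree at least $3$.

The affine model $y^2+y=f$ is smooth, with geometrically integral
special fibre of positive genus. After any finite extension of the
ring, $X_{f_0}$ is therefore the normalization of a component of the
special fibre of every semistable model. The Jacobian of $X_f$ has
potentially good supersingular reduction, and the Jacobian of $X_{f_0}$
is a factor of this reduction.
\end{proof}

\begin{lemma}\label{L:local}
Every irreducible component of $S_{23}$ through the point $x^{13}$ has
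dimension at most $4$.
\end{lemma}

\begin{proof}
Let $Y$ be such a component, and let $d\geq13$ be the degree of its
generic member. The coefficient $c_{13}$ does not vanish identically on
$Y$. So $d\neq23$ by Lemma~\ref{L:eleven}. By \eqref{E:table} we have
$d\neq15$. We also have $d\neq17$, since substitutions in the last
polynomial of \eqref{E:table} produce only exponents of digit sum at
most $2$. For $d=13$ and $d=19$, the results of \cite{SZ2} quoted in
Section~\ref{section1} give $\dim Y\leq4$.

Suppose that $d=21$ and $\dim Y>4$. By Theorem~\ref{MT:1}, the set $Y$
is the closure of the polynomials defining the curves \eqref{E:ten}. A
translation does not change the coefficients whose exponents have digit
sum $3$. So these polynomials satisfy
\[
c_{21}=\theta\alpha,\qquad c_{13}=\theta\alpha^9,\qquad
c_{11}=\theta\alpha^{11}+\theta^{1/2}
\]
for some nonzero $\theta$ and $\alpha$. Since $x^{13}\in Y$, there is
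such a polynomial over a valued field with
\[
v(c_{21})>0,\qquad v(c_{13})=0,\qquad v(c_{11})>0.
\]
The first two conditions give $v(\alpha)<0$ and $v(\theta)>0$. But then
$v(c_{11})=2v(\alpha)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:3}]
Let $\cW$ be the closure of the set of reduced polynomials defining the
curves \eqref{E:twelve}. It is irreducible, and it lies in $S_{25}$ by
Proposition~\ref{P:family} and Lemma~\ref{L:closed}. Put
$F=u^{13}+b_3u^3+b_1u$. Then $\cW$ contains the reduction of
\[
F(\tau x^2+\mu x+\xi)
\]
whenever $\tau\mu\neq0$, and hence also when $\tau=0$. By
\eqref{E:table}, the polynomials with $\tau=0$ fill a set of dimension
$4$. This set contains $x^{13}$ and lies in the hyperplane $c_{25}=0$.
Hence $\dim\cW\geq5$.

Let $Y$ be an irreducible component of $S_{25}$ containing $\cW$. Its
intersection with the hyperplane $c_{25}=0$ lies in $S_{23}$ and passes
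through $x^{13}$. By Lemma~\ref{L:local} and the principal ideal
theorem, $\dim Y\leq5$. So $Y=\cW$, and the corresponding component of
$\HS_{12}$ has dimension $3$. The automorphisms were given in
Proposition~\ref{P:family}.
\end{proof}

\begin{remark}
We do not decide whether the exceptional set in Theorem~\ref{MT:1} is
empty. Its members would have a normalized equation with
$\alpha^{21}(\zeta+1)^{15}=\zeta^{16}$.

One may replace $x^2+\alpha x$ by a separable additive polynomial of
degree $2^j$. The proof of Proposition~\ref{P:family} then gives
supersingular hyperelliptic curves of genus $5\cdot2^j$ and $6\cdot2^j$
on which $(\Z/2\Z)^{j+1}$ acts. We have shown that these families are
dense in components only for $j=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Blache}
R.~Blache, \emph{First vertices for generic Newton polygons, and
$p$-cyclic coverings of the projective line}, arXiv:0912.2051.

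\bibitem{Bombieri}
E.~Bombieri, \emph{On exponential sums in finite fields},
Amer. J. Math. \textbf{88} (1966), 71--105.

\bibitem{Dwork}
B.~Dwork, \emph{On the rationality of the zeta function of an algebraic
variety}, Amer. J. Math. \textbf{82} (1960), 631--648.

\bibitem{GV1}
G.~van der Geer and M.~van der Vlugt, \emph{Reed--Muller codes and
supersingular curves.~I}, Compositio Math. \textbf{84} (1992), 333--367.

\bibitem{GV2}
G.~van der Geer and M.~van der Vlugt, \emph{On the existence of
supersingular curves of given genus}, J. Reine Angew. Math.
\textbf{458} (1995), 53--61.

\bibitem{MM}
O.~Moreno and C.~J.~Moreno, \emph{Improvements of the Chevalley--Warning
and the Ax--Katz theorems}, Amer. J. Math. \textbf{117} (1995),
241--244.

\bibitem{Oort}
F.~Oort, \emph{Newton polygons and formal groups: conjectures by Manin
and Grothendieck}, Ann. of Math. (2) \textbf{152} (2000), 183--206.

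\bibitem{SZ1}
J.~Scholten and H.~J.~Zhu, \emph{Hyperelliptic curves in
characteristic~$2$}, Int. Math. Res. Not. (2002), no.~17, 905--917.

\bibitem{SZ2}
J.~Scholten and H.~J.~Zhu, \emph{Families of supersingular curves in
characteristic~$2$}, Math. Res. Lett. \textbf{9} (2002), 639--650.

\bibitem{Serre}
J.-P.~Serre, \emph{Endomorphismes compl\`etement continus des espaces de
Banach $p$-adiques}, Publ. Math. IH\'ES \textbf{12} (1962), 69--85.

\bibitem{YH}
K.~Yamaguchi and S.~Harashita, \emph{Automorphism groups of
hyperelliptic curves of $2$-rank zero}, arXiv:2604.17901.

\bibitem{Zhu}
H.~J.~Zhu, \emph{Hyperelliptic curves over $\F_2$ of every $2$-rank
without extra automorphisms}, Proc. Amer. Math. Soc. \textbf{134}
(2006), 323--331.

\end{thebibliography}

\end{document}
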